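\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ddc}{\sqrt{-1}\partial\bar\partial}
\newcommand{\Ca}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Calabi flow and a sharp Sobolev bound\\ beyond the controlled K\"ahler cone}
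\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We enlarge the controlled cone of a K\"ahler surface from
$(c_1\cdot\Omega)^2<\frac32c_1^2\,\Omega^2$ to
$(c_1\cdot\Omega)^2<\frac95c_1^2\,\Omega^2$, where $c_1\cdot\Omega>0$.
In a K-semistable class of the larger cone, the Calabi flows from all initial
metrics converge to the same cscK orbifold. In a K-polystable class, this limit
is a smooth cscK metric on the original surface. The new input is a K\"ahler
refinement of the Gursky--Chen--LeBrun--Weber bound for the Yamabe constant,
and we prove that $\frac95$ is the optimal constant for this estimate.
As an application, the blow-up of $\PP^2$ at four general points has a cscK
metric in the class $aH-E_1-\dots-E_4$ for every real $a\geq3$.
\end{abstract}

{\small\setcounter{tocdepth}{2}\tableofcontents}

\section{Introduction}

Li, Wang and Zheng \cite{LWZ} proved that a Calabi flow of small energy in the
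controlled cone of a K\"ahler surface has a unique extremal orbifold limit.
They also showed that K-polystability makes this limit a constant scalar
curvature K\"ahler (cscK) metric on the original surface. The cone is the range
in which a known lower bound for the Yamabe constant prevents collapse.

This paper has two aims. The first is to prove a stronger noncollapsing
estimate and to extend their theorem to the larger cone that it defines. The
second is to show that the constant in the new estimate cannot be improved.

Let $M$ be a compact connected K\"ahler surface and put $c\coloneqq c_1(M)$.
We follow the normalization of \cite{LWZ}:
\[
 [\omega]=2\pi\Omega,\qquad dV=\omega^2/2,\qquad \partial_t\omega=\ddc S,
\]
where $S$ is half of the Riemannian scalar curvature. Write $V$ for the volume
and $\bar S$ for the average of $S$, and set
\[
 \Ca(\omega)\coloneqq\int_M(S-\bar S)^2dV,\qquad
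 \mu(\Omega)\coloneqq\frac{(c\cdot\Omega)^2}{\Omega^2}=\frac{V\bar S^2}{8\pi^2}.
\]
The Sobolev constant $C_S(\omega)$ is the best constant in
$\|u\|_4^2\leq C_S(\|\nabla u\|_2^2+V^{-1/2}\|u\|_2^2)$.
The controlled cone $\U$ and its enlargement $\U_*$ are the following sets of
real K\"ahler classes:
\begin{align}
 \U&\coloneqq\{\Omega:\ c\cdot\Omega>0,\quad
      \delta(\Omega)\coloneqq c^2-\tfrac23\mu(\Omega)>0\},\notag\\
 \U_*&\coloneqq\{\Omega:\ c\cdot\Omega>0,\quad
      \delta_*(\Omega)\coloneqq c^2-\tfrac59\mu(\Omega)>0\}.\label{eq:cone}
\end{align}
On $\U_*$ we define the positive energy barrier
\begin{equation}\label{eq:barrier}
 \mathcal B(\Omega)\coloneqq\max\Big\{8\pi^2\delta(\Omega),\
   4\pi^2\Big(\sqrt{c^2}-\sqrt{\tfrac59\mu(\Omega)}\Big)^2\Big\}.
\end{equation}
The main theorem of \cite{LWZ} treats $\Omega\in\U$ and initial metrics with
$\Ca<8\pi^2\delta(\Omega)$. Geometric convergence and cohomological
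K-stability are understood as in that paper, and are recalled in
Section~\ref{sec:prelim}.

\begin{theorem}[Uniqueness and stability in the enlarged cone]\label{thm:main}
Let $\Omega\in\U_*$ be a real K\"ahler class with
\begin{equation}\label{eq:inf}
 \inf_{\omega\in2\pi\Omega}\Ca(\omega)<\mathcal B(\Omega).
\end{equation}
This condition holds whenever $(M,\Omega)$ is cohomologically K-semistable.
Then the Calabi flow from any smooth K\"ahler metric in $2\pi\Omega$ is defined
for all $t\geq0$, has bounded Sobolev constants, and satisfies the following.
\begin{enumerate}[label=\textnormal{(\arabic*)}]
\item \textbf{\upshape Uniqueness of the limit.}
The flow converges geometrically to a compact extremal K\"ahler orbifold
$(Z,\omega_Z)$. Up to holomorphic isometry, the limit is determined by the
complex surface $M$ and the class $\Omega$.
\item \textbf{\upshape Semistability.}
In a cohomologically K-semistable class, $\omega_Z$ has constant scalar curvature.
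\item \textbf{\upshape Polystability.}
In a cohomologically K-polystable class, $Z$ is smooth, and a biholomorphism
$M\to Z$ pulls $\omega_Z$ back to a cscK metric in $2\pi\Omega$.
\item \textbf{\upshape Dependence on the class.}
If $\Aut^0(M)$ is trivial, the metric in \textup{(3)} is the only cscK metric in
its class, and it depends locally smoothly on $\Omega$.
\end{enumerate}
Given \eqref{eq:inf}, parts \textup{(2)} and \textup{(3)} require only test
configurations with normal, reduced and irreducible central fibre.
\end{theorem}

Thus parts (2) and (3) carry no energy hypothesis. For polarized surfaces we
obtain the Yau--Tian--Donaldson correspondence in its original, non-uniform form.

\begin{corollary}\label{cor:ytd}
Let $L$ be an ample line bundle with $c_1(L)\in\U_*$. Then $2\pi c_1(L)$
contains a cscK metric if and only if $(M,L)$ is K-polystable.
\end{corollary}

The estimate behind these results concerns a single metric. When
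$c\cdot\Omega>0$, put
\[
 \Y(\omega)\coloneqq\inf_{u\neq0}
 \frac{\int_M(6|\nabla u|^2+2\bar Su^2)\,dV}{\|u\|_4^2}.
\]
For a cscK metric this is the Yamabe constant. Since
$2\bar S=4\pi\sqrt{2\mu}\,V^{-1/2}$, we always have
\begin{equation}\label{eq:YCS}
 \min\{6,4\pi\sqrt{2\mu}\}\leq C_S(\omega)\,\Y(\omega)\leq\max\{6,4\pi\sqrt{2\mu}\}.
\end{equation}

\begin{theorem}[Sobolev bound]\label{thm:sob}
If $c\cdot\Omega>0$ and $c^2>0$, every K\"ahler metric $\omega\in2\pi\Omega$
satisfies
\begin{equation}\label{eq:sob}
 \sqrt{c^2}\leq\Big(\frac59\mu(\Omega)+\frac{\Y(\omega)^2}{72\pi^2}\Big)^{1/2}
  +\frac{\sqrt{\Ca(\omega)}}{2\pi}.
\end{equation}
In particular, a cscK metric satisfies $\Y(\omega)^2\geq72\pi^2\delta_*(\Omega)$.
\end{theorem}

The previous bound for cscK metrics is $\Y^2\geq96\pi^2\delta$
\cite[Section~5]{CLW}. By the Hodge index theorem,
$72\delta_*-96\delta=24(\mu-c^2)\geq0$. So the new bound is strictly stronger
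unless $\Omega$ is proportional to $c$. In that case a cscK metric is
K\"ahler--Einstein, and both bounds are equalities.

\begin{theorem}[Optimality]\label{thm:sharp}
There are smooth rational surfaces $M_j$ with $c_1(M_j)^2=5$, and K\"ahler
metrics $\omega_j\in2\pi\Omega_j$ with $c_1(M_j)\cdot\Omega_j>0$, such that
\[
 \mu(\Omega_j)\to9,\qquad \Ca(\omega_j)\to0,\qquad \Y(\omega_j)\to0.
\]
Hence $\frac59$ cannot be replaced by a smaller number in \eqref{eq:sob},
whatever coefficients are given to $\Y$ and $\Ca$.
\end{theorem}

Two questions remain open. We do not treat K-unstable classes of $\U_*$ that
violate \eqref{eq:inf}. Also, the classes in Theorem~\ref{thm:sharp} vary with
$j$. That theorem shows that the Sobolev estimate is optimal, but it does not
produce a collapsing flow in a fixed class just outside $\U_*$.

\medskip
\noindent\textbf{Outline of proof.}

\smallskip
\noindent\emph{The Riemannian argument loses on the projective plane.}
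The bound $\Y^2\geq96\pi^2\delta$ comes from changing the metric conformally
and discarding the trace-free Ricci tensor of the new metric. Collapse
corresponds to a conformal factor close to a Green's function. For the
Fubini--Study metric, the Green's function produces the Burns metric. This is
not Einstein, so the discarded term is positive.

\smallskip
\noindent\emph{Gradient-dependent weights recover the loss.}
Let $e^{-w}$ be the conformal factor, and normalize $\bar S=6$. We combine the
Bochner formula for $w$ with the closedness of $\omega$, $\Ric$ and $\ddc w$.
The weights are rational functions of $|\partial w|^2$, chosen so that no loss
occurs for the Fubini--Study Green's function. The result is an integral
identity whose remainder is nonnegative, apart from errors controlled by
$\Y$ and $\Ca$.

\smallskip
\noindent\emph{The estimate persists along the flow.}
The Calabi energy decreases to its infimum over the class. Once it is below
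the barrier, \eqref{eq:sob} bounds the Sobolev constant at all later times.
The compactness and degeneration theory of \cite{LWZ} then applies.

\smallskip
\noindent\emph{Weighted blow-ups give the extremal sequence.}
Blowing up a point of $\PP^2$ with weights $p^2$ and $(p+1)^2$ lowers $K^2$ by
exactly four. It creates two smoothable quotient points of large order.
Scalar-flat and Ricci-flat ALE models give metrics on the smoothings with
almost constant scalar curvature and large Sobolev constant.

\medskip
\noindent\textbf{Application.}
Let $X$ be the blow-up of $\PP^2$ at four general points, and put
$A_a\coloneqq aH-E_1-\dots-E_4$. In \cite[Theorem~7.6]{LWZ}, cscK metrics in
$2\pi A_a$ are constructed for $3\leq a<8+10/\sqrt3$. At the upper endpoint the
class leaves $\U$. The whole ray $a\geq3$ lies in $\U_*$, and
Theorem~\ref{thm:example} gives cscK metrics along all of it. This joins the
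K\"ahler--Einstein metric of Tian--Yau \cite{TY} to the gluing regime of
Arezzo--Pacard \cite{AP}, where $a$ is large.

\medskip
\noindent\textbf{Relations to earlier work.}
The constant $\frac32$ goes back to Tian and to Chen--LeBrun--Weber \cite{CLW},
whose argument uses the conformal method of Gursky \cite{Gursky}. It was
applied to Calabi flow by Chen--He \cite{CH} and by Li--Wang--Zheng
\cite{LWZlong,LWZ}. Designing a divergence identity around a model solution is
a technique of Obata \cite{Obata} and Jerison--Lee \cite{JL}. The improvement
from $\frac23$ to $\frac59$ parallels that from the Bishop--Gromov bound
$K^2\leq12/|\Gamma|$ to Y.~Liu's bound $K^2\leq9/|\Gamma|$ for
K\"ahler--Einstein orbifold surfaces \cite{YLiu}. For the geometry of
noncollapsed cscK surfaces, see also \cite{ZZ,Special}.

Our contributions are Theorems~\ref{thm:sob} and~\ref{thm:sharp} and their
consequences outside $\U$. The passage from a Sobolev bound to a unique limit
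and a test configuration is due to \cite{LWZ}. The vanishing of the Calabi
infimum in semistable classes is due to Li--Wang \cite{LW}, who deduced the
existence statement of Theorem~\ref{thm:main}(3) for $\Omega\in\U$. Global
existence of the Calabi flow on surfaces was recently proved in \cite{Global}.
We use it only to admit initial metrics above the barrier, and our existence
results for cscK metrics do not depend on it.

In general dimension, uniform K-stability is known to give cscK metrics; see
\cite{Trusiani} and the references there. J.~Liu \cite{JLiu} has announced a
K-polystable fivefold with no cscK metric.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} states the results that we quote.
Section~\ref{sec:sob} proves Theorem~\ref{thm:sob} and uses none of them.
Section~\ref{sec:flow} deduces Theorem~\ref{thm:main} and
Corollary~\ref{cor:ytd}. Section~\ref{sec:sharp} proves optimality, and
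Section~\ref{sec:example} treats the four-point blow-up.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and terminology}

We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and
$|\partial u|^2=g^{i\bar j}u_iu_{\bar j}=\frac12|\nabla u|^2$. Norms are taken
with respect to $dV$. The quantities $\mu$, $\Ca$, $\Y$ and $C_S$ are invariant
under scaling.

If $\U_*\neq\emptyset$, then $K_M\cdot\Omega<0$ for some K\"ahler class and
$c^2>0$. The first inequality makes $M$ rational or ruled, and the second
excludes a base of positive genus. So $M$ is rational, and every K\"ahler class
on $M$ is a real ample class.

A flow \emph{converges geometrically} to an extremal orbifold $(Z,\omega_Z)$
if the following holds for every sequence $t_j\to\infty$. On bounded intervals
of $\tau$, the flows $\omega(t_j+\tau)$ converge to the self-similar Calabi
flow of $\omega_Z$, up to holomorphic isometry. The convergence is
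Gromov--Hausdorff, and smooth on the regular part, with comparison maps
independent of $\tau$ \cite[Definition~2.3]{LWZ}.

The pair $(M,\Omega)$ is \emph{cohomologically K-semistable} if $\DF\geq0$ for
all normal relatively K\"ahler cohomological test configurations. It is
\emph{cohomologically K-polystable} if, moreover, $\DF=0$ only for products
\cite[Section~2.4]{LWZ}.

\subsection{Existence of the flow and the energy infimum}

\begin{theorem}\label{thm:inputs}
Let $M$ be a compact K\"ahler surface.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item \textup{\cite[Theorem~1.2]{LWZlong}.} A Calabi flow on $[0,T)$,
$T<\infty$, with bounded Sobolev constants extends smoothly past $T$.
\item \textup{\cite[Corollary~1.3 and its proof]{LWZlong}.} If $\Omega\in\U$ and
$\Ca(\omega_0)<8\pi^2\delta(\Omega)$, the flow from $\omega_0\in2\pi\Omega$ is
global and has bounded Sobolev constants.
\item \textup{\cite[Theorem~1.1]{Global}.} The flow from any smooth K\"ahler
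metric exists smoothly on $[0,\infty)$.
\item \textup{\cite[Corollary~1.3]{LW}.} If $M$ is projective and $\Omega$ is a
cohomologically K-semistable real ample class, then $\inf_{2\pi\Omega}\Ca=0$.
For $\Omega=c_1(L)$, algebraic K-semistability suffices.
\end{enumerate}
\end{theorem}

The next fact is well known, and we include its short proof.

\begin{lemma}\label{lem:inf}
Along a global smooth Calabi flow, $\Ca(\omega(t))$ decreases to the infimum of
$\Ca$ over the class.
\end{lemma}

\begin{proof}
Write $\Ca(t)$ for the energy of the potential $\varphi_t$. It is nonincreasing,
with limit $\Ca_\infty$. Let $\mathcal M$ be the K-energy and $d$ the Mabuchi
distance, both defined using $dV$. For any smooth K\"ahler potential $\psi$,
Chen's inequality \cite[Theorem~1.2]{Chen} gives
$\mathcal M(\psi)-\mathcal M(\varphi_t)\leq\sqrt{\Ca(\psi)}\,d(\psi,\varphi_t)$.
Along the flow, $\mathcal M$ has derivative $-\Ca(t)$ and the speed is
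$\sqrt{\Ca(t)}$. Hence
\[
 \mathcal M(\psi)-\mathcal M(\varphi_0)+\int_0^t\Ca(s)\,ds
 \leq\sqrt{\Ca(\psi)}\Big(d(\psi,\varphi_0)+\int_0^t\sqrt{\Ca(s)}\,ds\Big).
\]
Divide by $t$ and let $t\to\infty$ to get $\Ca_\infty\leq\Ca(\psi)$.
\end{proof}

\subsection{Limits under a Sobolev bound}

We use two results of Li, Wang and Zheng, with the hypotheses that their proofs
require.

\begin{theorem}[{\cite[Sections~3.2 and~4]{LWZ}}]\label{thm:limit}
Let $M$ be a rational surface and $\Omega$ a K\"ahler class with
$c\cdot\Omega>0$. A global Calabi flow in $2\pi\Omega$ with bounded Sobolev
constants converges geometrically to a compact extremal orbifold
$(Z,\omega_Z)$. Any two such flows have holomorphically isometric limits.

Moreover, $(Z,[\omega_Z]/2\pi)$ is the central fibre of a normal relatively
K\"ahler cohomological test configuration for $(M,\Omega)$. This configuration
has $\DF<0$ if $\omega_Z$ is not cscK, and $\DF=0$ if it is. If the
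configuration is a product, then $Z$ is smooth and some biholomorphism $M\to Z$
pulls $[\omega_Z]$ back to $2\pi\Omega$.
\end{theorem}

Let $G$ be a finite group of automorphisms. A $G$-invariant class $\Omega$ has a
\emph{local restricted gap} \cite[(6.2)]{LWZ} if there is $\gamma>0$ with the
following property. Let $B$ be a rational class sufficiently near $\Omega$ in
the smallest rational subspace containing $\Omega$, and let $L$ be a
$G$-linearized bundle with $c_1(L)=mB$. Then all nonproduct normal ample
$G$-equivariant test configurations of $(M,L)$ with integral central fibre satisfy
\[
 \DF/L^2\geq\frac{\gamma}{2m}J^{\mathrm{NA}}>0.
\]

\begin{theorem}[{\cite[Theorems~3.1 and~6.5]{LWZ}}]\label{thm:closed}
Let $M$ be rational with $\Aut^0(M)=\{1\}$. Let $\Omega_j\to\Omega$ be
$G$-invariant K\"ahler classes with $c\cdot\Omega>0$. Suppose that each
$2\pi\Omega_j$ contains a $G$-invariant cscK metric, and that these metrics
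have uniformly bounded Sobolev constants. If $\Omega$ has a local restricted
gap, then $2\pi\Omega$ contains a $G$-invariant cscK metric.
\end{theorem}

\begin{remark}
In \cite{LWZ} these results are stated for classes in $\U$. The inequality
$\delta>0$ enters their proofs at three points, and at each point we have
assumed its consequence instead. All numbers below refer to \cite{LWZ}.
\begin{enumerate}[label=(\roman*)]
\item In the introduction, it shows that $M$ is rational.
\item At the start of Section~3.2, it combines with the energy barrier to give
global existence and the Sobolev bound.
\item In the proof of Theorem~3.1, it gives the Yamabe bound (3.1), which
serves only to produce a uniform Sobolev inequality.
\end{enumerate}
The compactness result, Theorem~2.2, holds in every K\"ahler class. The
markings in Lemmas~3.2 and~3.4 use rationality. The embeddings in
Proposition~3.3 and Lemmas~3.5--3.6 also use $\chi(\mathcal O_M)=1$ and
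$c\cdot\Omega>0$. Section~4, Corollary~5.4, Proposition~6.2 and Lemma~6.4
depend on the cone only through these results.
\end{remark}

\section{The Sobolev bound}\label{sec:sob}

In this section we scale $\omega$ so that $\bar S=6$, and put $e\coloneqq S-6$.
Then
\begin{equation}\label{eq:norm}
 \int_Me\,dV=0,\qquad \|e\|_2^2=\Ca(\omega),\qquad V=\tfrac29\pi^2\mu(\Omega).
\end{equation}

\subsection{Two divergence formulas}

Let $w$ be any smooth real function and put $Q\coloneqq|\partial w|^2$. At a
given point, choose a unitary frame with $w_1=\sqrt Q$ and $w_2=0$. Denote the
second covariant derivatives by
\[
 a\coloneqq w_{1\bar1},\quad b\coloneqq w_{2\bar2},\quad h\coloneqq w_{2\bar1},
 \qquad
 \alpha\coloneqq w_{11},\quad\beta\coloneqq w_{12},\quad\gamma\coloneqq w_{22}.
\]
Then $Q_j=\sqrt Q\,(w_{j\bar1}+w_{1j})$, that is,
\begin{equation}\label{eq:dQ}
 Q_1=\sqrt Q\,(a+\alpha),\qquad Q_2=\sqrt Q\,(h+\beta).
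\end{equation}

\begin{lemma}\label{lem:div}
Let $f=f(Q)$ be smooth on $[0,\infty)$, and let $\Theta$ be a closed real
$(1,1)$-form. The following expressions are smooth functions on $M$ with
integral zero:
\begin{align*}
 D(f,\Theta)&\coloneqq
 f\big(a\Theta_{2\bar2}+b\Theta_{1\bar1}-2\re(h\overline{\Theta_{2\bar1}})\big)
 +Qf'\re\big((a+\alpha)\Theta_{2\bar2}-(h+\beta)\overline{\Theta_{2\bar1}}\big),\\
 B(f)&\coloneqq f\big(|\gamma|^2-b^2+QR_{1\bar1}\big)
 +(f+Qf')\big(|\alpha|^2-a^2\big)+(2f+Qf')\big(|\beta|^2-|h|^2\big).
\end{align*}
\end{lemma}

\begin{proof}
For any $(1,1)$-form $\Xi$ we have
\[
 \Xi\wedge\Theta=(\Xi_{1\bar1}\Theta_{2\bar2}+\Xi_{2\bar2}\Theta_{1\bar1}
 -\Xi_{1\bar2}\Theta_{2\bar1}-\Xi_{2\bar1}\Theta_{1\bar2})\,dV.
\]
Take $\Xi_{i\bar j}=fw_{i\bar j}+f'Q_iw_{\bar j}$ and use \eqref{eq:dQ}. This
shows that $D(f,\Theta)\,dV$ is the real part of the exact form
$d(\sqrt{-1}f\,\bar\partial w\wedge\Theta)$.

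For the second expression, the Ricci identity
$w_{\bar i\bar jj}-w_{\bar ij\bar j}=R_{k\bar i}w_{\bar k}$ gives
\begin{align*}
 \nabla_j(fw_{\bar i\bar j}w_i)-\nabla_{\bar j}(fw_{\bar ij}w_i)
 ={}&f\Big(\sum_{i,j}|w_{ij}|^2-\sum_{i,j}|w_{i\bar j}|^2+QR_{1\bar1}\Big)\\
 &+f'\sqrt Q\sum_j\big(Q_j\overline{w_{1j}}-Q_{\bar j}w_{j\bar1}\big).
\end{align*}
By \eqref{eq:dQ}, the last line equals $Qf'(|\alpha|^2+|\beta|^2-a^2-|h|^2)$.
So the right side is $B(f)$.
\end{proof}

\subsection{The weighted identity}

Write the Ricci tensor in the same frame as
\[
 R_{1\bar1}=3+\tfrac e2+r,\qquad R_{2\bar2}=3+\tfrac e2-r,\qquad R_{2\bar1}=\rho.
\]
The function $r^2+|\rho|^2$ is independent of the frame. Put
\[
 x\coloneqq\frac1{1+Q}\in(0,1],\qquad \theta\coloneqq\Delta w-Q+1.
\]

\begin{proposition}\label{prop:key}
For every smooth real function $w$,
\begin{equation}\label{eq:key}
 \int_M(r^2+|\rho|^2)\,dV\geq
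 \int_M\Big(4+4(1-x)e-\big(2|\theta|+\tfrac14|e|\big)^2\Big)dV.
\end{equation}
\end{proposition}

The weights in the proof come from the Fubini--Study metric with
$w=\log\frac{|z|^2}{1+|z|^2}$, for which $e^{-w}$ is the Green's function of the
conformal Laplacian. There $a=-1$, $b=Q$ and $\alpha=-Q$, while $h$, $\beta$,
$\gamma$, $r$, $\rho$ and $\theta$ vanish. We arrange that the integrand has no
linear term in the deviation from these values.

\begin{proof}
\textit{Step 1. The choice of weights.}
Set
\[
 f_1\coloneqq4(Q-1-x),\qquad f_2\coloneqq-2(1-x),\qquad f_3\coloneqq2(1+x),
\]
and
\[
 L\coloneqq r^2+|\rho|^2+D(f_1,\omega)+D(f_2,\Ric-3\omega)+D(-4,\ddc w)+B(f_3).
\]
By Lemma~\ref{lem:div}, the left side of \eqref{eq:key} equals $\int_ML\,dV$.
We will bound $L$ pointwise. Since $x'=-x^2$ and $xQ=1-x$, the four added terms are
\begin{align*}
 D(f_1,\omega)={}&4(Q-1-x)(a+b)+4Q(1+x^2)(a+\re\alpha),\\
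 D(f_2,\Ric-3\omega)={}&-(1-x)\big[e(a+b)-2r(a-b)-4\re(h\bar\rho)\big]\\
  &-x(1-x)\big[(e-2r)(a+\re\alpha)-2\re((h+\beta)\bar\rho)\big],\\
 D(-4,\ddc w)={}&-8ab+8|h|^2,\\
 B(f_3)={}&2(1+x)\big(|\gamma|^2-b^2+Q(3+\tfrac e2+r)\big)
  +2(1+x^2)(|\alpha|^2-a^2)\\
  &+2(2+x+x^2)(|\beta|^2-|h|^2).
\end{align*}

\textit{Step 2. The constant and linear terms.}
Substitute
\[
 a=y-1,\qquad b=Q+\eta,\qquad\alpha=\sigma-Q,
\]
so that $\theta=y+\eta$. For fixed $Q$, the function $L$ is a quadratic
polynomial in $y,\eta,\sigma,r,e,h,\beta,\gamma,\rho$. Using $x(1+Q)=1$, its
constant term is
\[
 4(Q-1-x)(Q-1)-4Q(Q+1)(1+x^2)+8Q+2(1+x)Q(3-Q)+2(1+x^2)(Q^2-1)=4.
\]
The linear coefficients that do not vanish for obvious reasons are
\begin{alignat*}{2}
 y&:\quad&&4(Q-1-x)+4Q(1+x^2)-8Q+4(1+x^2)=0,\\
 \eta&:&&4(Q-1-x)+8-4Q(1+x)=0,\\
 \re\sigma&:&&4Q(1+x^2)-4Q(1+x^2)=0,\\
 r&:&&-2(1-x)(1+x)(Q+1)+2Q(1+x)=0,\\
 e&:&&-(1-x)(Q-1)+x(1-x)(Q+1)+Q(1+x)=4(1-x).
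\end{alignat*}

\textit{Step 3. The quadratic terms.}
Put $k\coloneqq(1-x)(2+x)\geq0$, and define a Hermitian form on $\C^3$ by
\[
 q(\xi_1,\xi_2,\xi_3)\coloneqq|\xi_1|^2
 +2\re\big[\bar\xi_1\big(k\xi_2+x(1-x)\xi_3\big)\big]
 +2k|\xi_2|^2+2(1+x^2)|\xi_3|^2.
\]
Write $s\coloneqq\re\sigma$ and replace $\eta$ by $\theta-y$. Collecting the
quadratic terms from Step~1 gives the exact identity
\begin{equation}\label{eq:L}
\begin{split}
 L={}&4+4(1-x)e+q(r,y,s)+q(\rho,h,\beta)
   +2(1+x^2)(\im\sigma)^2+2(1+x)(|\beta|^2+|\gamma|^2)\\
  &-2(1-x)\theta(r+2y)-2(1+x)\theta^2-(1-x)e\big(\theta+x(s+y)\big).
\end{split}
\end{equation}
Since $1-k/2=x(1+x)/2$, we can rewrite
\[
 q=\frac k2|\xi_1+2\xi_2|^2+\frac{x(1+x)}2|\xi_1|^2
   +2x(1-x)\re(\bar\xi_1\xi_3)+2(1+x^2)|\xi_3|^2.
\]
Now $2x(1-x)|\xi_1\xi_3|\leq\frac x4|\xi_1|^2+4x(1-x)^2|\xi_3|^2$ and
$4x(1-x)^2\leq1$. Therefore
\begin{equation}\label{eq:q}
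 q\geq\frac k2|\xi_1+2\xi_2|^2+\frac x4|\xi_1|^2+|\xi_3|^2\geq0.
\end{equation}

\textit{Step 4. The errors.}
Put $Y\coloneqq r+2y$, so that $y=(Y-r)/2$. Apply \eqref{eq:q} to $q(r,y,s)$,
and discard the other nonnegative terms of \eqref{eq:L}. This gives
\begin{align*}
 L-4-4(1-x)e\geq{}&\Big[\frac k2Y^2-(1-x)\Big(2\theta+\frac{xe}2\Big)Y\Big]
  +\Big[\frac x4r^2+\frac{x(1-x)}2er\Big]\\
  &+\big[s^2-x(1-x)es\big]-2(1+x)\theta^2-(1-x)e\theta.
\end{align*}
The three brackets are bounded below, respectively, by
\[
 -\frac{1-x}{2(2+x)}\Big(2\theta+\frac{xe}2\Big)^2,\qquad
 -\frac{x(1-x)^2}4e^2,\qquad -\frac{x^2(1-x)^2}4e^2.
\]
Hence $L-4-4(1-x)e\geq-C_1\theta^2-C_2|e\theta|-C_3e^2$, where
\begin{gather*}
 C_1=2(1+x)+\frac{2(1-x)}{2+x}\leq4,\qquad C_2=\frac{2(1-x^2)}{2+x}\leq1,\\
 C_3=\frac{x^2(1-x)}{8(2+x)}+\frac{x(1-x)^2}4+\frac{x^2(1-x)^2}4
 \leq\frac1{108}+\frac1{27}+\frac1{64}<\frac1{16}.
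\end{gather*}
Thus $L\geq4+4(1-x)e-(2|\theta|+\frac14|e|)^2$. Integration proves \eqref{eq:key}.
\end{proof}

\subsection{From the identity to the Sobolev constant}

\begin{proof}[Proof of Theorem~\ref{thm:sob}]
\textit{Step 1. A bound for the Chern number.}
Since $\int_M\Ric\wedge\Ric=4\pi^2c^2$, we have
\[
 2\pi^2c^2=\int_M\big((3+\tfrac e2)^2-r^2-|\rho|^2\big)dV
 =9V+\tfrac14\|e\|_2^2-\int_M(r^2+|\rho|^2)\,dV.
\]
The function $e$ has mean zero and $|x-\frac12|\leq\frac12$. So
$\int_M4(1-x)e\,dV\geq-2\sqrt V\|e\|_2$. For every $w$,
Proposition~\ref{prop:key} now gives
\[
 2\pi^2c^2\leq5V+4\|\theta\|_2^2
 +\big(2\sqrt V+\|\theta\|_2\big)\|e\|_2+\tfrac5{16}\|e\|_2^2.
\]
Put $N\coloneqq(5V+4\|\theta\|_2^2)^{1/2}$. By Cauchy--Schwarz,
$2\sqrt V+\|\theta\|_2\leq(\frac45+\frac14)^{1/2}N\leq\sqrt2\,N$. Therefore
\begin{equation}\label{eq:theta}
 \sqrt{2\pi^2c^2}\leq\big(5V+4\|\theta\|_2^2\big)^{1/2}+\|e\|_2/\sqrt2.
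\end{equation}

\textit{Step 2. The choice of $w$.}
For $2<p<4$, let $\Y_p$ be the infimum of $12\int_M(|\partial u|^2+u^2)\,dV$
over functions with $\|u\|_p=1$. The exponent is subcritical, so there is a
smooth positive minimizer $u$. It solves $-12\Delta u+12u=\Y_pu^{p-1}$.
For $w\coloneqq-\log u$ we obtain
\[
 \theta=1-\frac{\Delta u}u=\frac{\Y_p}{12}u^{p-2}.
\]
Since $2p-4<p$, H\"older's inequality gives
$\|\theta\|_2^2\leq\Y_p^2V^{(4-p)/p}/144$. Testing with any fixed function shows
that $\limsup_{p\to4}\Y_p\leq\Y(\omega)$. Thus \eqref{eq:theta} holds with
$4\|\theta\|_2^2$ replaced by $\Y(\omega)^2/36$. Divide by $\sqrt2\,\pi$ and use
\eqref{eq:norm} to obtain \eqref{eq:sob}.
\end{proof}

\section{Convergence and stability}\label{sec:flow}

\begin{proposition}\label{prop:flow}
Let $\Omega\in\U_*$, and let $\omega_0\in2\pi\Omega$ satisfy
$\Ca(\omega_0)<\mathcal B(\Omega)$. Then the Calabi flow from $\omega_0$ is
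global and has bounded Sobolev constants.
\end{proposition}

\begin{proof}
If $\Ca(\omega_0)<8\pi^2\delta(\Omega)$, then $\Omega\in\U$, and
Theorem~\ref{thm:inputs}(b) applies. Otherwise \eqref{eq:barrier} gives
\[
 \sqrt{c^2}-\frac{\sqrt{\Ca(\omega_0)}}{2\pi}>\sqrt{\tfrac59\mu(\Omega)}.
\]
The energy does not increase along the flow. So on the whole interval of
existence, Theorem~\ref{thm:sob} gives
\[
 \Y(\omega(t))^2\geq72\pi^2\bigg[\Big(\sqrt{c^2}
 -\frac{\sqrt{\Ca(\omega_0)}}{2\pi}\Big)^2-\frac59\mu(\Omega)\bigg]>0.
\]
By \eqref{eq:YCS}, the Sobolev constants are bounded independently of $t$.
Theorem~\ref{thm:inputs}(a) then makes the flow global.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The surface is rational and $\Omega$ is real ample. In the semistable case,
Theorem~\ref{thm:inputs}(d) gives $\inf\Ca=0<\mathcal B(\Omega)$, which is
\eqref{eq:inf}.

Now assume \eqref{eq:inf} and take any smooth initial metric. Its flow is global
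by Theorem~\ref{thm:inputs}(c). By Lemma~\ref{lem:inf}, there is a time $t_0$
with $\Ca(\omega(t_0))<\mathcal B(\Omega)$. Proposition~\ref{prop:flow} bounds
the Sobolev constants for $t\geq t_0$, and they are bounded on $[0,t_0]$ by
smoothness. Hence Theorem~\ref{thm:limit} applies to every flow in the class,
which proves (1).

Consider the test configuration given by that theorem. Its central fibre $Z$ is
normal, reduced and irreducible. Semistability excludes $\DF<0$, so $\omega_Z$
is cscK and $\DF=0$. Polystability then makes the configuration a product.
This proves (2), (3) and the last sentence of the theorem.

For (4), uniqueness follows from \cite{BB}, since $\Aut^0(M)$ is trivial. For the
same reason, the Lichnerowicz operator is invertible on functions of mean zero.
The implicit function theorem gives a smooth family of cscK metrics in the
nearby classes \cite{LS}.
\end{proof}

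\begin{proof}[Proof of Corollary~\ref{cor:ytd}]
Suppose that $(M,L)$ is K-polystable. By Theorem~\ref{thm:inputs}(d) and
Proposition~\ref{prop:flow}, some flow in $2\pi c_1(L)$ is global with bounded
Sobolev constants. For a rational class, the configuration in
Theorem~\ref{thm:limit} is built from one embedding by a power of $L$
\cite[Proposition~4.4]{LWZ}. It is therefore an ordinary ample test
configuration. Algebraic K-polystability forces it to be a product with
$\DF=0$, and we obtain a cscK metric. The converse is the theorem of
Berman--Darvas--Lu \cite{BDL}.
\end{proof}

\section{Optimality of the constant}\label{sec:sharp}

Fix an odd integer $p\geq3$, and put $m\coloneqq p^2$ and $n\coloneqq(p+1)^2$.
Let $Z_p$ be the weighted blow-up of $\PP^2$ at the origin of $\C^2$, with
weights $(m,n)$. Recall that a \emph{T-singularity} is a quotient
$\frac1{dk^2}(1,dk\ell-1)$ with $\gcd(\ell,k)=1$. It is isomorphic to
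$\{z_1z_2=z_3^{dk}\}/\mathbb Z_k$, where $\mathbb Z_k$ acts with weights
$(1,-1,\ell)$. It has the $\mathbb Q$-Gorenstein smoothing
\begin{equation}\label{eq:T}
 \{z_1z_2=z_3^{dk}+\tau\}/\mathbb Z_k.
\end{equation}

\begin{lemma}\label{lem:Zp}
The surface $Z_p$ is toric and $K_{Z_p}^2=5$. Its singular points are two
T-singularities, of orders $m$ and $n$.
\end{lemma}

\begin{proof}
The exceptional curve has self-intersection $-1/(mn)$ and discrepancy
$m+n-1=2p(p+1)$. So $K_{Z_p}^2=9-(m+n-1)^2/(mn)=5$. The singular points are
\[
 \tfrac1m(1,-n)=\tfrac1{p^2}(1,-2p-1),\qquad
 \tfrac1n(1,-m)=\tfrac1{(p+1)^2}(1,2p+1).
\]
These correspond to $(d,k,\ell)=(1,p,-2)$ and
$(d,k,\ell)=(4,\frac{p+1}2,1)$.
\end{proof}

We use three known facts.
\begin{enumerate}[label=(\alph*)]
\item The weighted blow-up of $\C^2$ with weights $(m,n)$ has a scalar-flat
K\"ahler orbifold metric. Near infinity it equals $\ddc(|z|^2+\psi)$, with
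$\nabla^i\psi=o(|z|^{2-i})$ for all $i$ \cite{AR}.
\item The smooth fibres of \eqref{eq:T} carry Ricci-flat ALE metrics
$\ddc\phi_\tau$, which are quotients of Gibbons--Hawking metrics. As $\tau\to0$,
the potentials $\phi_\tau$ converge to the flat potential, smoothly on compact
sets away from the vertex \cite{Suvaina,BR}.
\item A projective surface with quotient singularities and big anticanonical
class has no local-to-global obstructions to deformation
\cite[Proposition~3.1]{HP}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The quantities $\mu$ and $\Ca$ are continuous functions of the three numbers
\begin{equation}\label{eq:three}
 V,\qquad\int S\,dV,\qquad\int S^2dV.
\end{equation}
For the Fubini--Study metric, $\mu=9$ and $\Ca=0$. We modify this metric in
several steps, each of which changes \eqref{eq:three} by an arbitrarily small
amount.

\textit{Step 1. Flattening near a point.}
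Near any point of a K\"ahler orbifold, there are uniformizing coordinates in
which the local group is unitary and the metric has a potential
$|z|^2+O(|z|^3)$. Cut off the remainder on $\{\varrho<|z|<2\varrho\}$. For small
$\varrho$ the new form is K\"ahler, lies in the same class, and is flat on
$\{|z|<\varrho\}$. Its curvature on $\{|z|<2\varrho\}$ is $O(\varrho^{-1})$.
So the numbers \eqref{eq:three} change by $O(\varrho^2)$.

\textit{Step 2. A metric on $Z_p$.}
Flatten the Fubini--Study metric near the origin. Scale the metric in (a) by
$\varepsilon^2$. On a fixed annulus in the flat region, its potential
$|z|^2+\varepsilon^2\psi(z/\varepsilon)$ converges smoothly to $|z|^2$ as
$\varepsilon\to0$. Cutting off the second term on this annulus gives a K\"ahler
orbifold metric on $Z_p$.

This metric is scalar-flat inside the annulus and converges smoothly elsewhere.
The inner volume also converges, since the area of the exceptional curve tends
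to zero. Thus the numbers \eqref{eq:three} converge. Choose a small
$\varepsilon$ for which the class lies in $2\pi H^2(Z_p,\mathbb Q)$. Flatten the
metric near the two singular points, and call the result $\omega_p$.

\textit{Step 3. Smoothing.}
Since $Z_p$ is toric, $-K_{Z_p}$ is big. By (c) and Lemma~\ref{lem:Zp}, there is
a flat family $(Z_{p,\tau})$ over a disc that agrees with \eqref{eq:T} near
each singular point, in the flat coordinates for $\omega_p$. Its nearby fibres
are smooth, and $c_1(Z_{p,\tau})^2=K_{Z_p}^2=5$.

A positive integer multiple $\nu\omega_p$ is the curvature of a Hermitian line
bundle. Near each singular point, trivialize the bundle so that its weight is
$\nu$ times the flat potential. Since $H^2(Z_p,\mathcal O)=0$, the bundle extends
to the family after shrinking the disc. Extend the local trivializations as
well, and extend the Hermitian metric smoothly away from the singular points.

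Near each singular point, use instead the weight $\nu\phi_\tau$ from (b). Patch
the two weights by a cutoff on a fixed annulus in the flat region. On that
annulus they have the same smooth limit as $\tau\to0$. So for small
$\tau\neq0$, the curvature divided by $\nu$ is a K\"ahler form
$\omega_{p,\tau}$ on $Z_{p,\tau}$.

This metric is Ricci-flat inside the annuli, and it converges smoothly to
$\omega_p$ away from the singular points. The inner volumes converge by Stokes'
theorem. Hence the numbers \eqref{eq:three} converge once more.

\textit{Step 4. The Sobolev constant.}
Near one singular point, $\omega_p$ is the flat metric on $\C^2/\Gamma$ with
$|\Gamma|=p^2$. Fix a nonzero radial function $\chi$ supported in
$\{1<|z|<2\}$, and test $\Y$ with $\chi(z/\varrho)$. As $\varrho\to0$, the
quotient tends to $C_\chi|\Gamma|^{-1/2}=C_\chi/p$, where $C_\chi$ depends only
on $\chi$. Each of these test functions is supported away from the singular
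points. Therefore
\[
 \limsup_{\tau\to0}\Y(\omega_{p,\tau})\leq C_\chi/p.
\]

For each $p$, choose the parameters so that $|\mu-9|<1/p$, $\Ca<1/p$,
$\Y<2C_\chi/p$ and $\int S\,dV>0$. The resulting surfaces have
$c_1\cdot\Omega>0$ and $c_1^2=5$, so they are rational. Letting $p\to\infty$
gives the required sequence. If an inequality of the form \eqref{eq:sob} held
with a constant $\kappa$ in place of $\frac59$, this sequence would give
$5\leq9\kappa$.
\end{proof}

\section{Continuation on a symmetric four-point blow-up}\label{sec:example}

Let $X$ be the blow-up of $\PP^2$ at four points in general position, and let
$G\cong S_4$ act by permuting them. The group $\Aut^0(X)$ is trivial. The class
$A_a=aH-E_1-\dots-E_4$ is K\"ahler for $a>2$, and
\[
 c^2=5,\qquad c\cdot A_a=3a-4,\qquad A_a^2=a^2-4.
\]
Consequently
\begin{equation}\label{eq:Aa}
 \delta_*(A_a)=5-\frac{5(3a-4)^2}{9(a^2-4)}=\frac{20(6a-13)}{9(a^2-4)}.
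\end{equation}
So $A_a\in\U_*$ for all $a\geq3$. Note that $\mu(A_a)\to9$ as $a\to\infty$.
No cone defined by a constant smaller than $\frac95$ contains the whole ray.

\begin{theorem}\label{thm:example}
For every real $a\geq3$, the class $2\pi A_a$ contains exactly one cscK metric
$\omega_a$. This metric is $G$-invariant and depends smoothly on $a$. The Calabi
flow from any smooth K\"ahler metric in $2\pi A_a$ converges geometrically to
$(X,\omega_a)$.
\end{theorem}

\begin{proof}
Let $I\subset[3,\infty)$ be the set of parameters for which a cscK metric
exists. Such a metric is unique by \cite{BB}, and hence $G$-invariant. The set
$I$ contains $3$ by \cite{TY}. The implicit function theorem shows that $I$ is
open and gives the smooth dependence.

To see that $I$ is closed, let $a_j\in I$ converge to $b$. By \eqref{eq:Aa} and
Theorem~\ref{thm:sob}, the constants $\Y(\omega_{a_j})$ have a positive lower
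bound. So the Sobolev constants are bounded, by \eqref{eq:YCS}.

The stability estimate \cite[Proposition~7.2]{LWZ} holds on every compact
subinterval of $[3,\infty)$. The proof of \cite[Lemma~7.5]{LWZ} deduces from it,
by rescaling the polarization, that $A_b$ has a local restricted gap. That
proof needs only $b\geq3$. Theorem~\ref{thm:closed} therefore gives $b\in I$,
and so $I=[3,\infty)$.

Finally, $\Ca(\omega_a)=0$, so \eqref{eq:inf} holds for $A_a$. The flow from
$\omega_a$ is stationary. By Theorem~\ref{thm:main}(1), every flow in the class
has the same limit as this one.
\end{proof}

\end{document}
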